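\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[2-Elongated Plane Partitions on Arithmetic Progressions]{The Exact Power of 3 Dividing the 2-Elongated Plane Partition Function on Every Arithmetic Progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smoot proved that the 2-elongated plane partition function $d_2(n)$ is divisible by $3^{2\lfloor\alpha/2\rfloor+1}$ whenever $8n\equiv1\pmod{3^\alpha}$. For every $A$ and $B$ we determine the largest power of 3 that divides all the values $d_2(An+B)$. Smoot's exponent is optimal on his progressions, it increases on one third of each of them, and every further increase comes from Hecke operators. We also prove internal congruences with the exact modulus $3^{\lfloor3\alpha/2\rfloor+3}$.
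\end{abstract}

\maketitle

\section{Introduction}

\subsection{2-Elongated Plane Partitions}

The 2-elongated plane partition function of Andrews and Paule \cite{AP} has the generating function
\[
D_2(q)=\sum_{n\ge0}d_2(n)q^n=\frac{(q^2;q^2)_\infty^2}{(q;q)_\infty^7}.
\]
They conjectured a congruence family modulo powers of 3, which Smoot proved in the following stronger form.

\begin{theorem}[Smoot \cite{Smoot}]\label{smoot}
If $\alpha\ge1$ and $8n\equiv1\pmod{3^\alpha}$, then $d_2(n)\equiv0\pmod{3^{2\lfloor\alpha/2\rfloor+1}}$.
\end{theorem}

This is a lower bound, on particular progressions, for
\[
\nu(A,B):=\min_{n\ge0}\ \ord_3d_2(An+B),\qquad 0\le B<A.
\]
We determine $\nu(A,B)$ for all $A$ and $B$.

\subsection{A Brief History of the Problem}

A few isolated improvements of Theorem \ref{smoot} are known. Andrews and Paule \cite[(7.12)]{AP} proved
\begin{equation}\label{ap243}
d_2(27n+8)\equiv0\pmod{3^5},
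\end{equation}
and they conjectured
\begin{equation}\label{apconj}
d_2(81n+44)\equiv0\pmod{3^4},\qquad d_2(243n+71)\equiv0\pmod{3^6}.
\end{equation}
These were proved by Baruah, Das and Talukdar \cite{BDT} and by Yao \cite{Yao}. Banerjee and Smoot \cite{BS7,BS11} have found families for $d_2$ modulo powers of 7 and 11.

When $A$ has prime factors $p\ge5$, Hecke operators produce further congruences. For the partition function this goes back to Atkin \cite{Atkin} and Ono \cite{Ono}, and Treneer \cite{Treneer} treated general weakly holomorphic forms. It is harder to show that there are no others. Radu \cite{Radu} showed that a congruence spreads from a progression to a whole square class, so the question is whether a form of half-integral weight can vanish modulo a prime on a square class at $p$. Bruinier \cite{Bruinier} found a necessary condition on the Hecke eigenvalue at $p$, but in our case that condition holds for a positive proportion of all primes. Ahlgren, Beckwith and Raum \cite{ABR} showed that such vanishing is scarce for the partition function. We will exclude it for $d_2$ modulo powers of 3.

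\subsection{Main Theorems}

We start with the moduli that are powers of 3.

\begin{theorem}\label{thmA}
Let $\alpha\ge1$, and let $\mathcal C$ be one of the residue classes below. The least value of $\ord_3d_2(n)$ for $8n-1\in\mathcal C$ is
\[
\beta(\mathcal C)=\begin{cases}
2\lfloor\alpha/2\rfloor+1,&\mathcal C=3^\alpha\Z\ \text{ or }\ \mathcal C=-3^\alpha+3^{\alpha+1}\Z,\\
2\lfloor\alpha/2\rfloor+2,&\mathcal C=3^\alpha+3^{\alpha+1}\Z,\ \alpha\ne2,\\
5,&\mathcal C=9+27\Z.
\end{cases}
\]
\end{theorem}

The second line is an infinite family whose cases $\alpha=3,4$ are \eqref{apconj}. Now put
\[
F:=\frac{\eta(2\tau)^2}{\eta(\tau)^7}=\sum_m c(m)q^{m/8},\qquad c(8n-1)=d_2(n).
\]
The operators $U_d$ and $T_{p^2}$ replace $c(m)$ by $c(dm)$ and by $c(p^2m)+\leg{-m}{p}p^{-4}c(m)+p^{-7}c(m/p^2)$, respectively. Let
\[
\sum_{n\ge1} a_E(n)q^n=\eta(2\tau)\eta(4\tau)\eta(6\tau)\eta(12\tau)=q-q^3-2q^5+\cdots
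\]
be the newform of the elliptic curve $E$ of conductor 24 with $j$-invariant $2048/3$.

\begin{theorem}\label{thmB}
There is a $u\in\Z_3$, with $u\equiv5\pmod 9$, such that the following hold.
\begin{enumerate}
\item If $\alpha\ge1$ and $8n\equiv1\pmod{3^\alpha}$, then
\[
d_2(9n-1)\equiv9u\,d_2(n)\pmod{3^{\lfloor3\alpha/2\rfloor+3}}.
\]
For no $\alpha$ can this exponent be increased.
\item The $3$-adic limit of $(9u)^{-k}F|U_9^k$ exists and is nonzero. For each prime $p\ge5$ it is an eigenvector of $T_{p^2}$, with an eigenvalue $\lambda_p\in\Z_3$ satisfying $\lambda_p\equiv p\,a_E(p)\pmod3$.
\end{enumerate}
\end{theorem}

Given $A$ and $B$, let $m_0=8B-1$ and $\alpha=\ord_3\gcd(A,m_0)$. Let $\mathcal C$ be the class of $m_0$ modulo $\gcd(A,3^{\alpha+1})$, and put $F_{\mathcal C}=\sum_{m\in\mathcal C}c(m)q^{m/8}$. For a prime $p\ge5$ and $\epsilon\in\{0,\pm1\}$, define polynomials in $Z$ by
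\[
P_{p,0}^\epsilon=1,\qquad P_{p,1}^\epsilon=Z-\epsilon p^{-4},\qquad P_{p,i+1}^\epsilon=ZP_{p,i}^\epsilon-p^{-7}P_{p,i-1}^\epsilon.
\]
If $\ord_pm_0<\ord_pA$, write $m_0=p^{2i}m'$ with $p^2\nmid m'$, and let $P_p=P_{p,i}^\epsilon$ with $\epsilon=\leg{-m'}p$. Otherwise let $P_p=1$. For a series $H$, let $v(H)$ be the least $3$-adic order of its coefficients. Our central result is the following.

\begin{theorem}\label{main}
Let $0\le B<A$. If $\alpha=0$, then $\nu(A,B)=0$. If $\alpha\ge1$, then
\begin{equation}\label{exact}
\nu(A,B)=v\Bigl(F_{\mathcal C}\Big|\prod_{p\ge5}P_p(T_{p^2})\Bigr).
\end{equation}
Moreover, put $e=\sum_{p\ge5}\ord_3P_p(\lambda_p)$ and $\kappa=3\lceil\alpha/2\rceil+1$. If $e=0$ or $\beta(\mathcal C)+e<\kappa$, then
\begin{equation}\label{closed}
\nu(A,B)=\beta(\mathcal C)+e.
\end{equation}
In all remaining cases $\nu(A,B)\ge\kappa$.
\end{theorem}

In those remaining cases we have no closed form, and the exact value is given by \eqref{exact}. Since $\beta(\mathcal C)<\kappa$ unless $\mathcal C=9+27\Z$, we obtain an explicit criterion.

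\begin{corollary}
Let $\alpha\ge1$. If $A$ is not divisible by the cube of a prime $p\ge5$, then $\nu(A,B)=\beta(\mathcal C)$. For arbitrary $A$, if $\mathcal C\ne9+27\Z$, then $\nu(A,B)>\beta(\mathcal C)$ if and only if $P_p(p\,a_E(p))\equiv0\pmod3$ for some $p\ge5$.
\end{corollary}

For example, the progression $375n+272$ has $m_0=3\cdot5^2\cdot29$ and $P_5=Z+5^{-4}$. Hence $d_2(375n+272)\equiv0\pmod9$, whereas Theorem \ref{smoot} gives the modulus 3.

Section \ref{basic} collects the background and sets up the generating functions. Section \ref{algebra} proves Theorem \ref{thmA} and part (1) of Theorem \ref{thmB}. The idea of following the iterates of $U_\ell$ to an eigenform is due to Atkin and O'Brien \cite{AO}; see also \cite{FKO}. Section \ref{mod3} finds the Hecke eigenvalues modulo 3. Section \ref{nonvan} proves the nonvanishing on square classes. There we multiply by theta series to reach integral weight, as Ono and Skinner did \cite{OS}, and then use the auxiliary primes of Taylor and Wiles \cite{TW}. Section \ref{final} proves Theorem \ref{main}. The Appendix lists the initial relations, all of which can be checked by hand.

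\section{Basic Theory}\label{basic}

\subsection{Preliminaries}

Let $q=e^{2\pi i\tau}$. We fix an embedding $\overline\Q\subset\overline\Q_3$. A congruence written without a modulus is taken modulo the corresponding prime above 3.

Forms of weight $\lambda+\frac12$ are understood in the sense of Shimura \cite{Shimura}, and have trivial character unless another is named. We write $H|V_d=H(d\tau)$. If $H=\sum a(m)q^m$ has level $N$ and $p\nmid N$ is prime, then
\begin{equation}\label{hecke}
H|T_{p^2}=\sum_m\Bigl(a(p^2m)+\leg{(-1)^\lambda m}{p}p^{\lambda-1}a(m)+p^{2\lambda-1}a(m/p^2)\Bigr)q^m.
\end{equation}
This is the trace to $\Gamma_0(N)$ of $p^{-2}H(\tau/p^2)$, and also of $p^{2\lambda-1}H(p^2\tau)$. On a series $\sum a(m)q^{m/8}$, all operators act through the index $m$.

We need the $q$-expansion principle \cite[VII, Corollary 3.12]{DR}. For its extension to weakly holomorphic forms of half-integral weight, see \cite[Lemma 2.3]{ABR}.

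\begin{theorem}\label{qexp}
Let $H$ be a weakly holomorphic form of integral or half-integral weight on $\Gamma(N)$, with coefficients in a number field and $v(H)\ge0$. If $3^j\|N$ and $\gamma\in\Gamma_0(3^j)$, then $v(H|\gamma)=v(H)$.
\end{theorem}

The next lemma is Radu's argument \cite{Radu}.

\begin{lemma}\label{square}
$\nu(A,B)$ is the least value of $\ord_3c(m)$ over all $m\equiv7\pmod8$ with the following property. For each odd prime $p$ with $p^a\|A$, we have $m\in m_0(\Z_p^\times)^2$ if $p^a\nmid m_0$, and $p^a\mid m$ if $p^a\mid m_0$.
\end{lemma}

\begin{proof}
Let $L=8A$ and $H_b=\sum_{m\equiv b\ (L)}c(m)q^m$. This is a combination of translates of $F(8\tau)$, which has level 32. For $\gamma\in\Gamma_0(32L^2)$ with upper left entry $a$, the usual twisting computation \cite[Lemma 3.6]{Shimura} gives $H_b|\gamma=H_{a^2b}$. By Theorem \ref{qexp}, $v(H_{a^2m_0})=\nu(A,B)$ for all $a$ prime to $L$. The union of the classes $a^2m_0$ modulo $L$ is the set in the statement.
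\end{proof}

\subsection{Proof Setup}

Put
\[
\varphi(q)=\frac{(q;q)_\infty^2}{(q^2;q^2)_\infty},\qquad\psi(q)=\frac{(q^2;q^2)_\infty^2}{(q;q)_\infty},\qquad X=q\psi^8,\qquad Y=\varphi^8.
\]
Then $F=X^{-1/8}Y^{-1/2}$. The forms $X$ and $Y$ have weight 4 on $\Gamma_0(2)$, and their only zeros are simple ones at $\infty$ and at $0$, respectively. For odd $8a$ and $2b$, the form $(X^aY^b)(8\tau)$ has level 32. For an odd prime $p$, Newman's criterion (recalled in \cite[Section 2]{Smoot}) shows that $(X(p^2\tau)/X)^{1/8}$ and $(Y(p^2\tau)/Y)^{1/8}$ are modular functions on $\Gamma_0(2p^2)$. Since $T_{p^2}$ is a trace, it therefore preserves the forms with the weight and multiplier of $X^aY^b$ on $\Gamma_0(2)$. For $p\ge5$ the same holds on $\Gamma_0(2\cdot3^j)$.

We use Smoot's modular functions $L_\alpha$ on $\Gamma_0(6)$, which are given by
\[
F|U_3^{2k-1}=F(3\tau)L_{2k-1},\qquad F|U_3^{2k}=F(\tau)L_{2k}.
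\]
With $\mathcal A=F(\tau)/F(9\tau)$, they satisfy $L_{2k}=U_3(L_{2k-1})$ and $L_{2k+1}=U_3(\mathcal AL_{2k})$.

\subsection{The Hauptmodul}

Let $x$ and $z=1+9x$ be the Hauptmoduln of \cite{Smoot}. We work with
\[
y:=-\frac xz=-q\frac{\psi(q^3)^4}{\psi(q)^4}=-q+4q^2+\cdots,\qquad z=\frac1{1+9y}.
\]
The values of $y$ at the cusps $\infty,\frac13,\frac12,0$ are $0,-1,\infty,-\frac19$. Hence a modular function on $\Gamma_0(6)$ with rational coefficients, holomorphic on the upper half plane and vanishing at $\infty$ and $\frac13$, lies in $y(1+y)\Q[y,z]$.

Let $y_3=y(3\tau)$, $\sigma=-q\psi(q^9)/\psi(q)$ and $w=1+1/\sigma$. These are modular functions on $\Gamma_0(18)$, and $yy_3=\sigma^4$. Ramanujan's cubic identities \cite[Chapter 20, Entry 1]{Berndt} give
\begin{equation}\label{cubic}
w\in q^{-1}\Z[[q^3]],\qquad w^3=1+\frac1{y_3},\qquad \mu:=\frac{\varphi(q^3)^4}{\varphi(q)^4}=(1+y)z.
\end{equation}
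Thus $y_3=\sigma^3/(1+3\sigma+3\sigma^2)$ and $y=\sigma(1+3\sigma+3\sigma^2)$. Substituting these verifies the modular equation
\begin{equation}\label{modeq}
y^3=(30y_3+108y_3^2+81y_3^3)y^2+(12y_3+9y_3^2)y+y_3.
\end{equation}

\section{Algebra Structure}\label{algebra}

\subsection{Recurrence Relation}

For $\delta\in\{0,1\}$ and a Laurent series $g$ in $y$, define
\[
S_\delta(g)=\frac{U_3\bigl(\sigma^\delta y(1+y)^2g\bigr)}{y(1+y)},\qquad S_\delta(y^i)=\sum_jh_\delta(i,j)y^j.
\]
Comparing orders in $q$ shows that $S_\delta$ preserves power series, and that $h_1(i,0)=0$ for $i\ge2$.

Write $L_{2k-1}=y(1+y)^2g_{2k-1}$ and $L_{2k}=y(1+y)g_{2k}$. Since $\mathcal A=-\sigma\mu(\tau)\mu(3\tau)$, we have
\begin{equation}\label{grec}
g_{2k}=S_0(g_{2k-1}),\qquad g_{2k+1}=-zS_1(zg_{2k}).
\end{equation}
Smoot's identity for $L_1$ factors as $L_1=3x(1+8x)^2(11+288x+1728x^2)/z$, so
\begin{equation}\label{g1}
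g_1=-3z^4(11-90y+27y^2)=3(-11+486y-12177y^2+\cdots).
\end{equation}

\begin{lemma}\label{bound}
For $i\ge-3$, the $h_\delta(i,j)$ are integers with $\ord_3h_\delta(i,j)\ge(3j-i+1-\delta)/2$.
\end{lemma}

\begin{proof}
The cases $i=-3,-2,-1$ are displayed in the Appendix. By \eqref{modeq},
\begin{equation}\label{Srec}
S_\delta(y^i)=(30y+108y^2+81y^3)S_\delta(y^{i-1})+(12y+9y^2)S_\delta(y^{i-2})+yS_\delta(y^{i-3}).
\end{equation}
In the factor that multiplies $S_\delta(y^{i-d})$, the coefficient of $y^l$ has order at least $(3l-d)/2$. The lemma follows by induction.
\end{proof}

\subsection{Two Lattices}

Let $\Lambda_\delta\subset\Z_3[[y]]$ consist of the series in which the coefficient of $y^j$ has order at least $\theta_\delta(j)$, where
\[
\theta_0=(0,0,2,4,5,6,\dots),\qquad\theta_1=(0,3,3,4,5,6,\dots).
\]
We write elements of $\Lambda_0$ as $b_0+b_1y+\cdots$, and elements of $\Lambda_1$ as $a_0+27a_1y+27a_2y^2+\cdots$. Put $K_0=\frac19S_0$ and $K_1(g)=-zS_1(zg)$.

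\begin{lemma}\label{lattice}
\leavevmode
\begin{enumerate}
\item $K_0$ maps $\Lambda_1$ to $\Lambda_0$, with $b_0\equiv3(a_0+a_1+a_2)$ and $b_1\equiv a_0$ modulo $9$. If $3\mid a_0$, the image lies in $3\Lambda_0$.
\item $K_1$ maps $\Lambda_0$ to $\Lambda_1$, with $a_0=2b_0-b_1$, $\ a_1\equiv-b_1$ and $a_2\equiv b_0+b_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $K_0(1)=3+109y+\cdots$. This lies in $\Lambda_0$, by Lemma \ref{bound} for $j\ne3$ and because $h_0(0,3)=3^7\cdot44$. For $i\ge1$, Lemma \ref{bound} shows that $\theta_1(i)+\ord_3h_0(i,j)-2$ is at least $\theta_0(j)+1$. It is also at least 2 when $j=1$ or $i\ge3$. It remains to insert $h_0(1,0)=10$ and $h_0(2,0)=1$.

(2) For $g\in\Lambda_0$ we have $zg=b_0+(b_1-9b_0)y+\cdots\in\Lambda_0$. By Lemma \ref{bound}, the coefficient of $y^j$ in $S_1(zg)$ has order at least $j+1$ for $j\ge3$. The terms of $zg$ with $i\ge2$ contribute nothing for $j=0$. They contribute multiples of 81 for $j=1,2$, by Lemma \ref{bound} and $h_1(2,1)=126$. By the Appendix, $S_1(zg)$ therefore begins
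\[
(b_1-2b_0)+(63b_0+36b_1)y+54(b_0+b_1)y^2,
\]
where the last two coefficients are taken modulo 81. Now multiply by $-z=-1+9y-81y^2+\cdots$.
\end{proof}

Let $K=K_1K_0$. By Lemma \ref{lattice}, $K$ changes the sign of $a_0$ modulo 3, and it maps the elements with $3\mid a_0$ into $3\Lambda_1$. So $K^2$ is an idempotent of rank one on $\Lambda_1/3\Lambda_1$. The idempotent $\lim K^{2\cdot3^n}$ splits $\Lambda_1$ into a line, on which $K$ acts by a unit $u$, and a complement $\Lambda'$. On $\Lambda'$ we have $3\mid a_0$ and $K\Lambda'\subset3\Lambda'$.

By \eqref{g1}, $g_1/3$ lies in $\Lambda_1$ and has $(a_0,a_1,a_2)\equiv(1,0,-1)$. Write $g_1/3=\gamma+\varepsilon_0$, with $K\gamma=u\gamma$ and $\varepsilon_0\in\Lambda'$. Put
\[
\gamma'=K_0\gamma,\qquad\varepsilon_k=(K/3)^k\varepsilon_0\in\Lambda',\qquad\varepsilon_k'=K_0\varepsilon_k/3\in\Lambda_0.
\]
Then \eqref{grec} gives, for $k\ge0$,
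\begin{equation}\label{decomp}
g_{2k+1}=3^{2k+1}u^k\gamma+3^{3k+1}\varepsilon_k,\qquad g_{2k+2}=3^{2k+3}u^k\gamma'+3^{3k+4}\varepsilon'_k.
\end{equation}

\begin{lemma}\label{eps}
We have $u\equiv5\pmod9$, $\gamma\equiv1$ and $\gamma'\equiv y$. The constant term of $\gamma'$ has order exactly $1$. For all $k\ge0$, $v(\varepsilon_k)=1$ and $v(\varepsilon_k')=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lattice}, every element of $K\Lambda_1$ has $(a_0,a_1,a_2)\equiv a_0(1,1,-1)$. This applies to $\gamma$, which has $a_0\equiv1$. So $\gamma'$ has $b_0\equiv3a_0$ and $b_1\equiv a_0$ modulo 9, and $ua_0=2b_0-b_1\equiv5a_0\pmod9$.

It also follows that $\varepsilon_0$ has $a_1+a_2\equiv-1$. Suppose that $\varepsilon_k$ has this property, and let $a_0$ be its constant term. Then $\varepsilon_k'$ has $b_0\equiv-1$ and $b_1\equiv a_0/3$. The constant term $2b_0-b_1$ of $\varepsilon_{k+1}=K_1\varepsilon_k'$ is divisible by 3, so $a_0/3\equiv1$. Finally, $\varepsilon_{k+1}$ has $a_1+a_2\equiv b_0\equiv-1$, which completes the induction.
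\end{proof}

\subsection{Progressions Modulo Powers of 3}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
By \eqref{decomp} and Lemma \ref{eps}, $v(g_{\alpha+2}-9ug_\alpha)$ equals $3k+4$ for $\alpha=2k+1$, and $3k+6$ for $\alpha=2k+2$. In both cases this is $\lfloor3\alpha/2\rfloor+3$. The same is then true of $F|U_3^{\alpha+2}-9uF|U_3^\alpha$, and $9(8n-1)=8(9n-1)-1$.
\end{proof}

Put $\Phi_1=F(3\tau)y(1+y)^2\gamma$ and $\Phi_0=Fy(1+y)\gamma'$, so that $\Phi_0|U_3=u\Phi_1$. Elements of $\Lambda_1$ are constant modulo 27, so modulo 27 the series $\varepsilon_k$ is a scalar multiple of $\gamma$. Hence \eqref{decomp} gives units $u_\alpha\in\Z_3^\times$ with
\begin{equation}\label{approx}
F|U_3^\alpha\equiv3^{2\lfloor\alpha/2\rfloor+1}u_\alpha\Phi_{\alpha\bmod2}\pmod{3^\kappa},\qquad\kappa=3\lceil\alpha/2\rceil+1.
\end{equation}

The weight 2 form $\mathcal E=2E_2(2\tau)-E_2(\tau)$ satisfies $\mathcal E\equiv1$ and $\mathcal E^2=Y+64X$. Therefore
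\begin{equation}\label{red}
X+Y\equiv1,\qquad y\equiv-X,\qquad\Phi_1\equiv-X^{5/8}Y^{1/2},\qquad\Phi_0\equiv X^{15/8}Y^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have $X^{5/8}Y^{1/2}=\eta(\tau)^3\eta(2\tau)^6$ and $X^{15/8}Y^{1/2}=q^{15/8}\varphi\cdot(\psi^5\varphi)^3$, where $\varphi=\sum_{n\in\Z}(-1)^nq^{n^2}$. Modulo 3, both series have terms with $m\equiv2$ and have none with $m\equiv1$.

The coefficient of $\Phi_1$ at $m=13$ is $6a_0+27a_1$, in the coordinates of $\gamma$. The coefficient of $\Phi_0$ at $m=7$ is minus the constant term of $\gamma'$. Both have order 1. So in either $\Phi_\delta$, the part with $m\equiv2$ has $v=0$ and the part with $m\equiv1$ has $v=1$.

Now \eqref{approx} proves the theorem for $\mathcal C\ne9+27\Z$, since then $\beta(\mathcal C)<\kappa$. The last class is settled by \eqref{ap243} and $d_2(8)=3^5\cdot94$.
\end{proof}

\section{Forms Modulo 3}\label{mod3}

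Let $k\ge\frac92$ with $2k\equiv1$ or $3\pmod8$. The monomials $X^aY^b$ with $a,b>0$, $b\in\frac12+\Z$ and $4(a+b)=k$ form a basis of the cusp forms on $\Gamma_0(2)$ with their common weight and multiplier. Their leading terms $q^a$ are distinct. Let $\mathcal S_k$ be the $\F_3$-span of their reductions. By Section \ref{basic}, it is stable under $T_{p^2}$. If $2k\equiv3\pmod8$, this action agrees modulo 3 with the action in weight $-\frac52$.

\begin{lemma}\label{local}
For each prime $p\ge5$, the only eigenvalue of $T_{p^2}$ on $\mathcal S_k$ is $p\,a_E(p)$.
\end{lemma}

\begin{proof}
Let $\Theta=q\,d/dq$. For $k=\frac92$ the only monomial is $\eta(\tau)^3\eta(2\tau)^6$, which is therefore an eigenform. Its eigenvalue at 3 is $-57-27=-84$. Its Shimura lift has weight 8 and level dividing 16 \cite{Shimura,Niwa}. The only such newform with this eigenvalue is $q-84q^3-82q^5-456q^7+\cdots$, of level 8 \cite{LMFDB}. Let
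\[
g=\eta(2\tau)^4\eta(4\tau)^4=q-4q^3-2q^5+24q^7+\cdots\equiv\sum a_E(n)q^n.
\]
The bracket $\mathcal E\,\Theta g-2g\,\Theta\mathcal E$ has weight 8 and level 8, and it is congruent to $\Theta g$. It agrees with the newform modulo 3 up to the Sturm bound, which is 8. This proves the case $k=\frac92$.

Multiplication by $X+Y\equiv1$ embeds $\mathcal S_{k-4}$ in $\mathcal S_k$, compatibly with $T_{p^2}$. (We take $\mathcal S_{k-4}=0$ if $k-4<\frac92$.) The quotient $\mathcal Q_k$ is a line, spanned by any monomial. Since $\Theta\log(X/Y)=\mathcal E\equiv1$, we have $\Theta X\equiv XY\equiv-\Theta Y$, and hence
\begin{equation}\label{theta}
\Theta(X^aY^b)\equiv X^aY^b(aY-bX).
\end{equation}
So $\Theta$ induces an isomorphism $\mathcal Q_k\to\mathcal Q_{k+4}$ when $3\nmid2k$. Cubing, which is $V_3$ modulo 3, induces an isomorphism $\mathcal Q_k\to\mathcal Q_{3k}$. By \eqref{hecke}, both maps commute with $T_{p^2}$. For $k>\frac92$, choose $k'\in\{k,k+4,k+8\}$ with $3\mid2k'$. Then $\mathcal Q_k\cong\mathcal Q_{k'}\cong\mathcal Q_{k'/3}$ and $\frac92\le k'/3<k$. The lemma follows by induction.
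\end{proof}

The form $F(3\tau)$ has orders $-\frac38$ and $-\frac32$ at the cusps $\infty$ and $\frac13$ of $\Gamma_0(6)$. By \eqref{g1}, $L_1$ has orders at least 1 and 2 there. Hence
\begin{equation}\label{cusps}
F|U_3\ \text{ vanishes at $\infty$ and at every cusp $\xi\in\Q$ with $\ord_3\xi<0$.}
\end{equation}
The operators $U_3$, $V_3$ and $T_{p^2}$, and restriction to a residue class, are combinations of affine substitutions in $\tau$. So we can follow this vanishing through them.

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
By \eqref{decomp}, the limit is $3u^{-1}\Phi_0$. The quotient $(F|U_9|T_{p^2})/F$ is a modular function on $\Gamma_0(6)$, and by \eqref{cusps} it vanishes at $\infty$ and $\frac13$. So it equals $y(1+y)g$ with $g\in\Q[y,z]\subset\Q\Lambda_0$. The splitting of $\Lambda_1$ now shows that $(9u)^{-k}F|T_{p^2}|U_9^k$ tends to a multiple of $\Phi_0$. Since $T_{p^2}$ commutes with $U_9$, we get $\Phi_0|T_{p^2}=\lambda_p\Phi_0$ with $\lambda_p\in\Z_3$. Apply $U_3$, and use \eqref{red} and Lemma \ref{local} to find $\lambda_p$ modulo 3.
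\end{proof}

\begin{lemma}\label{member}
Let $\mathcal C$ be a class as in Theorem \ref{thmA}, and let $\mathcal P$ be a polynomial over $\Q$ in the $T_{p^2}$, $p\ge5$. If $G=F_{\mathcal C}|\mathcal P$ has $v(G)\ge0$, then its reduction lies in some $\mathcal S_k$ with $2k\equiv3\pmod8$.
\end{lemma}

\begin{proof}
The series $F|U_3^\alpha$ is a rational function of $w$, multiplied by $F(3\tau)$ for odd $\alpha$ and by $F(9\tau)$ for even $\alpha$. By \eqref{cubic}, the same is true of its restriction to any class modulo 3. Hence $F_{\mathcal C}/F$, and so also $G/F$, is a modular function on $\Gamma_0(2\cdot3^j)$ for large $j$. By \eqref{cusps}, for large $j$ it vanishes at $\infty$ and at all $\xi$ with $\ord_3\xi<-j$.

Consequently $(G/F)^{3^j}|U_3^j$ is a modular function on $\Gamma_0(6)$ that vanishes at $\infty$ and $\frac13$. It is $3$-integral and congruent to $G/F$. So the reduction of $G/F$ lies in $y(1+y)\F_3[y]=XY\F_3[X]$. Finally, make it homogeneous by means of $X+Y\equiv1$.
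\end{proof}

\section{Nonvanishing on Square Classes}\label{nonvan}

A \emph{basic class} at a prime $p$ is one of the four sets $\{p^\delta m':\leg{m'}p=\epsilon\}$, where $\delta\in\{0,1\}$ and $\epsilon=\pm1$.

\begin{theorem}\label{nv}
Choose a basic class at each of finitely many primes $p\ge5$. Every nonzero element of $\mathcal S_k$ has a nonzero coefficient whose index $m$ lies in all of the chosen classes.
\end{theorem}

\subsection{Reduction to One Prime}

The first lemma is a version of \cite[Theorems 1.5 and 1.6]{ABR} for general level.

\begin{lemma}\label{degen}
Let $p\ge5$ be prime. Let $H=\sum a(m)q^m$ be a cusp form of weight $\lambda+\frac12$ and level $N$ prime to $3p$, with coefficients in $\Z_{(3)}$. Suppose that $a(m)\equiv0$ on a basic class at $p$. Then for $p\nmid m$ and $i\ge0$,
\begin{equation}\label{weil}
a(p^{2i+1}m)\equiv0,\qquad a(p^{2i}m)\equiv\leg{(-1)^\lambda m}p^ip^{\lambda i}a(m).
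\end{equation}
Moreover, $J=pH|(T_{p^2}-U_{p^2})$ has level $Np$, and its $p+1$ conjugates under $\Gamma_0(N)$ are all congruent to $H|U_{p^2}$.
\end{lemma}

\begin{proof}
The form $H^\flat=(H|U_p)(\tau/p)$ is modular on $\Gamma_0(N)\cap\Gamma^0(p)$, and its trace to $\Gamma_0(N)$ is $pH|T_{p^2}$. Its $p$ conjugates $H^\flat(\tau+j)$ sum to $pH|U_{p^2}$, so the remaining conjugate is $J$. By Theorem \ref{qexp}, the reductions of the conjugates span a quotient $W$ of the permutation module $\overline\F_3[\mathbb P^1(\F_p)]$ of $\mathrm{SL}_2(\F_p)$. It suffices to show that the action on $W$ is trivial. Indeed, then $H^\flat\equiv J$, and comparing coefficients gives \eqref{weil}.

Suppose first that the class has $\delta=1$. The permutation module contains each nontrivial character of the translation subgroup once, and by hypothesis one of them is missing from $W$. In odd characteristic this module has only one nontrivial composition factor \cite{Mortimer}. So all composition factors of $W$ are trivial. The elements of order $p$ therefore act trivially, and they generate the group.

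Now suppose that $a(m)\equiv0$ whenever $\leg{(-1)^\lambda m}p=-\epsilon$. By \eqref{hecke}, $J-\epsilon p^\lambda H$ is congruent to a series in $q^p$. So the reduction of $(J-\epsilon p^\lambda H)(\tau/p)$ is fixed by translations. The group $\Gamma_1(N)\cap\Gamma^0(p)$ acts on it by the nontrivial character $\leg dp$. If it were nonzero, it would span a nontrivial one-dimensional representation of the perfect group $\mathrm{SL}_2(\F_p)$. Hence $J\equiv\epsilon p^\lambda H$, and the action is again trivial.
\end{proof}

For a prime $r$, put $R_r(Z)=Z^2-a_E(r)Z+1$.

\begin{lemma}\label{reduce}
Suppose that Theorem \ref{nv} fails. Then there are a prime $p\ge5$, a sign $\epsilon$, and a cusp form $f=\sum a(m)q^m\not\equiv0$ over $\Z_{(3)}$, of weight $\lambda+\frac12\ge\frac92$ and level $N$ prime to $3p$, such that:
\begin{enumerate}
\item[(a)] $a(m)\equiv0$ unless $m=p^{2i}m'$ with $\leg{m'}p=\epsilon$;
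\item[(b)] $a(p^2m)\equiv c\,a(m)$ for all $m$, where $c=\epsilon\leg{-1}p^\lambda p^\lambda$;
\item[(c)] $f|R_r(U_r^2)\equiv0$ for all but finitely many primes $r\equiv1\pmod3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\mathcal S_k$ that vanish on the intersection of the classes form a nonzero subspace. It is stable under $T_{r^2}$ for every prime $r\ge5$ other than the chosen ones, so by Lemma \ref{local} it contains a common eigenvector. By \eqref{hecke} at the index $r^2m$, this eigenvector satisfies (c).

Lift it to a cusp form of level 32, replacing $\tau$ by $8\tau$. Restrict the lift to the chosen classes, one prime at a time. Each step multiplies the level by a power of that prime and preserves (c). Let $H$ be the last form that is nonzero modulo 3, let $N$ be its level, and let $p$ be the next prime. Then Lemma \ref{degen} applies to $H$.

The two forms $\frac12(H\pm p^{-\lambda}J)$ have sum $H$, and by \eqref{weil} each satisfies (a), for a suitable sign, and (c). Choose one that is nonzero modulo 3, and call it $f_0$. Its $p+1$ conjugates under $\Gamma_0(N)$ are congruent to each other. Let $3^j\|p+1$, and let $f$ be their elementary symmetric function of degree $3^j$. This is a cusp form of half-integral weight and level $N$, with rational coefficients, and
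\[
f\equiv\binom{p+1}{3^j}f_0^{3^j}\equiv\pm f_0(3^j\tau).
\]
So $f$ satisfies (a) and (c). Lemma \ref{degen}, applied now to $f$, gives (b).
\end{proof}

In the rest of this section we assume that such an $f$ exists, and derive a contradiction.

\subsection{Products with Theta Series}

Choose a prime $s\equiv7\pmod{12}$ with $s\nmid Np$. Choose an integer $t>0$, prime to $3ps$, with $\leg{-st}p=-\epsilon$. Put
\[
\chi(n)=\leg{-4}n\leg ns,\qquad\vartheta=\sum_{n\ge1}\chi(n)q^{tn^2},\qquad\Xi=f(s\tau)\,\vartheta(\tau).
\]
Then $\Xi\not\equiv0$ is a cusp form of weight $\lambda+1$ and level $N'=64Ns^2t$, which is prime to $3p$. Its character is $\omega=\chi\leg{4st}{\cdot}\leg{-4}{\cdot}^{\lambda+1}$.

Let $Q$ be a product of distinct primes $r\nmid pN'$ that satisfy (c). Let $\Delta$ be a quotient of $(\Z/Q\Z)^\times$ of $3$-power order. Let $\mathcal M_Q$ be the module of $3$-integral cusp forms of weight $\lambda+1$ on $\Gamma_1(N'Q)$ on which the diamond operators at $N'$ act by $\omega$, and those at $Q$ act through $\Delta$.

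\begin{lemma}\label{norm}
There is a form $\Xi_Q\in\mathcal M_Q$ such that
\[
\Xi_Q|T_p\equiv0,\qquad\sum_{\delta\in\Delta}\Xi_Q|\langle\delta\rangle\equiv\Xi\Big|\prod_{r\mid Q}R_r\bigl(\chi(r)U_r^2\bigr).
\]
\end{lemma}

\begin{proof}
For $D\mid Q$, let $\vartheta^{(D)}$ be the part of $\vartheta$ with $\gcd(n,D)=1$. For any series $h$ and any prime $r\mid Q/D$,
\[
(h\vartheta^{(D)})|\chi(r)U_r^2=(h|U_r^2)\,\vartheta^{(D)}+\chi(r)\,(h\vartheta^{(Dr)})|U_r^2.
\]
Use this twice for each $r\mid Q$. The terms that contain no $\vartheta^{(Dr)}$ cancel by (c), and we obtain
\[
\Xi\Big|\prod_{r\mid Q}R_r\bigl(\chi(r)U_r^2\bigr)\equiv\sum_i\bigl(f_i(s\tau)\vartheta^{(Q)}\bigr)\big|U_{n_i}.
\]
Here each $n_i$ has exactly the prime factors of $Q$, and each $f_i$ is the image of $f$ under an integer polynomial in the $U_r^2$. So $f_i$ has level $NQ$ and satisfies (a) and (b).

For $\delta\in\Delta$, let $\vartheta_\delta$ be the part of $\vartheta^{(Q)}$ in which $n$ maps to $\delta$. It is a combination of theta series attached to even characters. Its level at $Q$ is $Q^2$, and the diamond operator $\langle d\rangle$ at $Q$ sends it to $\vartheta_{\delta/d}$. Define
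\[
\Xi_Q=\sum_i\bigl(f_i(s\tau)\vartheta_1\bigr)\big|U_{n_i}.
\]
Since $U_r$ lowers the level at $r$ from $r^2$ to $r$, this lies in $\mathcal M_Q$. It satisfies the second congruence.

Suppose that $p\mid sm+tn^2$, and that the $m$th coefficient of $f_i$ is nonzero modulo 3. By (a) and the choice of $t$, we have $p\mid n$ and $p^2\mid m$. Hence (b) gives
\[
\bigl(f_i(s\tau)\vartheta_1\bigr)|U_p\equiv c\chi(p)\bigl(f_i(s\tau)\vartheta_{1/p}\bigr)|V_p.
\]
The other term of $T_p$ contributes $\omega(p)p^\lambda\bigl(f_i(s\tau)\vartheta_{1/p}\bigr)|V_p$, and $\omega(p)p^\lambda=-c\chi(p)$. As $T_p$ commutes with $U_{n_i}$, the first congruence follows.
\end{proof}

Let $\mathcal O$ be the ring of integers of a sufficiently large finite extension of $\Q_3$, with uniformizer $\varpi$ and residue field $\F$. From now on forms have coefficients in $\mathcal O$. Choose a maximal ideal $\mathfrak m$ of the Hecke algebra away from $3N'$ at which the component of $\Xi$ is nonzero modulo $\varpi$. Let $\bar\rho:G_\Q\to\mathrm{GL}_2(\F)$ be the attached representation, and let $k_0$ be the field cut out by its projective image.

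\begin{lemma}\label{irred}
The restriction of $\bar\rho$ to $G_{\Q(\zeta_3)}$ is absolutely irreducible, and $s$ ramifies in $k_0$.
\end{lemma}

\begin{proof}
Let $N_1=64Nt$. By the theta transformation formula, every translate of $\Xi(\tau/s)$ under $\Gamma(N_1)$ has the form
\[
f(\tau)\sum_{n\in\Z}\leg{-4}n\phi(n)q^{tn^2/s},
\]
with $\phi$ an odd function on $\F_s$. Since $\phi(0)=0$, no nonzero series of this kind is fixed by $\tau\mapsto\tau+N_1$. Thus $\Xi(\tau/s)$ generates a cuspidal representation of $\mathrm{SL}_2(\F_s)$. So every newform that contributes to $\Xi$ is supercuspidal of depth zero at $s$.

By local-global compatibility \cite{Carayol}, its Galois representation at $s$ is induced from a tame character $\phi_s$ of the unramified quadratic extension. On inertia, $\phi_s^{s-1}$ is nontrivial and has order dividing $s+1$, which is prime to 3. So the reduction is absolutely irreducible and projectively ramified at $s$. Finally, $s$ splits in $\Q(\zeta_3)$.
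\end{proof}

\subsection{Auxiliary Primes}

Let $S$ be the set of primes dividing $3pN'$. All deformations of $\bar\rho$ below have the fixed determinant given by the weight $\lambda+1$ and the character $\omega$. Put
\[
\mathcal H=H^1(G_{\Q,S},\operatorname{ad}^0\bar\rho(1)),\qquad d=\dim\mathcal H,\qquad j=4|S|-1.
\]
Call a set of $d$ primes outside $S$ a \emph{Taylor--Wiles set of depth $n$} if each member $r$ is $1$ modulo $3^n$, each $\bar\rho(\mathrm{Frob}_r)$ has distinct eigenvalues $\alpha_r,\beta_r$, and no nonzero class of $\mathcal H$ is locally trivial at every member. We identify the set with its product $Q$. We use the following known facts. The first two require that $\bar\rho$ be odd and absolutely irreducible on $G_{\Q(\zeta_3)}$.

\begin{enumerate}
\item[(T1)] Taylor--Wiles sets of every depth exist \cite[Theorem 2.49]{DDT}, \cite[(3.2.5)]{Kisin1}, \cite[Section 5]{KW}.
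\item[(T2)] For such a set, let $\mathcal R_Q$ be the universal ring for deformations unramified outside $S\cup Q$. Its version framed at $S$ is a power series ring in $j$ variables over $\mathcal R_Q$. It is topologically generated by $d+|S|-2$ elements over the completed tensor product of the local lifting rings at $S$ \cite[(3.2.5)]{Kisin1}, \cite[Section 5]{KW}.
\item[(T3)] At a prime other than 3, the reduced $\mathcal O$-flat quotient of the lifting ring has relative dimension 3 \cite[Theorem 2.1.6]{Gee}. At 3, the reduced $\mathcal O$-flat quotient for crystalline lifts with Hodge--Tate weights $0,\lambda$ has relative dimension 4 \cite[Theorem 3.3.8]{Kisin2}.
\end{enumerate}

\begin{lemma}\label{choice}
For every $n\ge1$ there is a Taylor--Wiles set of depth $n$ whose members satisfy \textup{(c)} and $R_r(\chi(r)\alpha_r^2)\ne0$ in $\F$.
\end{lemma}

\begin{proof}
Let $\bar\rho_E$ be the representation on $E[3]$. It is irreducible, because $a_E(5)=-2$. Its image has order divisible by 3, because $E$ is multiplicative at 3 and $\ord_3(2048/3)=-1$. Its determinant is onto. So the image is $\mathrm{GL}_2(\F_3)$. Every noncentral normal subgroup of this group contains the quaternion group $Q_8$.

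If $\bar\rho_E(G_{k_0})$ were central, then $\mathrm{Gal}(k_0/\Q)$ would have $S_4$ as a quotient. By Dickson's classification it would equal $S_4$, so that $k_0\subset\Q(E[3])$. This is impossible, since $s$ ramifies in $k_0$. Thus $\bar\rho_E(G_{k_0})\supset Q_8$. As $[\mathrm{GL}_2(\F_3),Q_8]=Q_8$, the same holds for the field $k_1=k_0(\zeta_{3^nN'})$. The classes of $\mathcal H$ cut out a $3$-extension $k_2$ of $k_1$, which is Galois over $\Q$. So $\bar\rho_E(G_{k_2})\supset Q_8$ as well.

Take a set from (T1). Its defining conditions depend only on the Frobenius classes of its members in $\mathrm{Gal}(k_2/\Q)$. So do $\chi(r)$ and $\alpha_r^2+\beta_r^2=\omega(r)(\alpha_r/\beta_r+\beta_r/\alpha_r)$. Every coset of $Q_8$ in $\mathrm{SL}_2(\F_3)$ contains elements of trace $1$ and of trace $-1$. By Chebotarev's theorem, we may therefore replace each member by a large prime $r$ with the same Frobenius class, and with either $a_E(r)\equiv1$ or $a_E(r)\equiv-1$, as we choose. Since $\alpha_r\beta_r=\pm1$,
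\[
R_r(\chi(r)\alpha_r^2)=\alpha_r^2\bigl(\alpha_r^2+\beta_r^2-\chi(r)a_E(r)\bigr),
\]
and this is nonzero for at least one of the two choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nv}]
Take $Q$ from Lemma \ref{choice}, and let $\Delta\cong(\Z/3^n\Z)^d$ be the corresponding quotient of $(\Z/Q\Z)^\times$. Let $M$ be the localization of $\mathcal M_Q$ at $\mathfrak m$ and at the $U_r-\alpha_r$ for $r\mid Q$. Let $\mathbb T$ be the algebra generated on $M$ by $\Delta$ and the Hecke operators away from $3N'Q$. It is local, reduced and $\mathcal O$-flat. Let $\mathbb T_n$ be its image in the endomorphisms of the kernel of $T_p$ on $M/\varpi M$. We bound the size of $\mathbb T_n$ from both sides.

\emph{Step 1: $\dim_\F\mathbb T_n\ge3^{nd}$.}
Let $\tilde\beta_r$ be the root of the Hecke polynomial at $r$ that lifts $\beta_r$ in the local Hecke algebra of level $N'$. Up to an invertible operator, the projection of $\Xi$ to $M$ is obtained by applying $\prod_r(1-\tilde\beta_rV_r)$ to its $\mathfrak m$-component. The lowest term of the $q$-expansion shows that this is nonzero modulo $\varpi$. By Lemma \ref{choice}, each $R_r(\chi(r)U_r^2)$ is invertible on $M$. So by Lemma \ref{norm}, the image of $\Xi_Q$ in $M/\varpi M$ is killed by $T_p$ but not by $\sum_\delta\langle\delta\rangle$. This sum spans the only minimal ideal of $\F[\Delta]$. Hence $\F[\Delta]$ embeds in $\mathbb T_n$.

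\emph{Step 2: the maximal ideal of $\mathbb T_n$ is nilpotent of order $O(3^n)$.}
A $\Delta$-invariant element of $M/\varpi M$ descends to a cusp form over $\F$ on $\Gamma_1(N')\cap\Gamma_0(Q)$. Such forms lift to characteristic zero, because the weight is at least 2 \cite[Theorem 12.3.2]{DI}. At $\mathfrak m$, no form of this level is new at a prime $r\mid Q$, since that would force $\alpha_r/\beta_r=r^{\pm1}=1$. So the invariants have dimension at most
\[
C=2^d\dim S_{\lambda+1}(\Gamma_1(N')),
\]
which does not depend on $n$. Let $I$ be the augmentation ideal of $\F[\Delta]$, so that $I^{d3^n+1}=0$. Filter $M/\varpi M$ by the kernels of the powers of $I$. Each graded piece embeds in a sum of copies of the invariants, and so is killed by the $C$th power of the maximal ideal. Thus the order of nilpotency is at most $C(d3^n+1)$.

\emph{Step 3: comparison with the deformation ring.}
There is a Galois representation over $\mathbb T$ that lifts $\bar\rho$. Twist it by the inverse square root of the character $G_\Q\to\Delta$, which is unramified at $S$. The result has our fixed determinant, and gives a map $\mathcal R_Q\to\mathbb T$. At $r\mid Q$ the universal deformation is a sum of two characters \cite[Lemma 2.44]{DDT}. The one that lifts $\alpha_r$ maps inertia onto the $r$th factor of $\Delta$ in $\mathbb T$. The image therefore contains $\Delta$ and all the Hecke operators, and the map is onto.

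The representation is crystalline at 3 and unramified at $p$. The trace of $\mathrm{Frob}_p$ is a unit multiple of $T_p$, so it vanishes in $\mathbb T_n$. Modulo $\varpi$, the unramified lifts at $p$ with fixed determinant and trace zero have dimension 2, one less than the number in (T3). By (T2) and (T3), $\mathbb T_n[[Z_1,\dots,Z_j]]$ is a quotient of a complete local Noetherian $\F$-algebra $\mathcal R_\infty$, independent of $n$, with
\[
\dim\mathcal R_\infty\le\bigl(3(|S|-2)+4+2\bigr)+(d+|S|-2)=d+j-1.
\]

Now consider its quotient $\mathbb T_n[Z_1,\dots,Z_j]/(Z_1^{3^n},\dots,Z_j^{3^n})$. By Step 1 its length is at least $3^{n(d+j)}$. By Step 2 its maximal ideal is nilpotent of order $O(3^n)$, so the Hilbert--Samuel function of $\mathcal R_\infty$ bounds its length by $O(3^{n(d+j-1)})$. For large $n$ this is a contradiction.
\end{proof}

\section{Main Theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
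Suppose first that $\alpha\ge1$. For any series $H=\sum a(m)q^{m/8}$, induction on $i$ shows that
\begin{equation}\label{shift}
a(p^{2i}m)\ \text{ is the $m$th coefficient of }\ H|P_{p,i}^\epsilon(T_{p^2})\qquad\text{if }p^2\nmid m\text{ and }\epsilon=\leg{-m}p.
\end{equation}
Let $G=F_{\mathcal C}|\prod P_p(T_{p^2})$. By \eqref{shift}, every $d_2(An+B)$ is a coefficient of $G$. So $G\ne0$ and $\nu(A,B)\ge v(G)$.

For the reverse inequality, consider the primes $p\ge5$ with $0<\ord_pA\le\ord_pm_0$. By the recurrence, no two consecutive numbers $P^0_{p,i}(\lambda_p)$ are both divisible by 3. So for each such $p$ we can choose $i$ with $2i+1\ge\ord_pA$ and $P^0_{p,i}(\lambda_p)$ a unit. Apply all these operators $P^0_{p,i}(T_{p^2})$ to $3^{-v(G)}G$. By Lemmas \ref{local} and \ref{member}, the result reduces to a nonzero element of some $\mathcal S_k$.

By Theorem \ref{nv}, this element has a nonzero coefficient at an index $m'$ with the following properties. At the primes just considered, $p\|m'$. At every other prime $p\ge5$ dividing $A$, the index $m'$ lies in the basic class of $m_0/p^{2i}$, where $i$ is as in the definition of $P_p$. Put $m=m'\prod_pp^{2i}$. By \eqref{shift}, $\ord_3c(m)=v(G)$, and $m$ belongs to the set in Lemma \ref{square}. This proves \eqref{exact}.

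If $e=0$, then $\prod P_p(T_{p^2})$ is injective on $\mathcal S_k$, so $v(G)=v(F_{\mathcal C})=\beta(\mathcal C)$. If $\mathcal C=9+27\Z$, then $v(G)\ge5>\kappa$ and nothing more is claimed. For the other classes, \eqref{approx} and the proof of Theorem \ref{thmA} give
\[
F_{\mathcal C}\equiv3^{\beta(\mathcal C)}\Psi\pmod{3^\kappa},\qquad v(\Psi)=0,
\]
where $\Psi$ is a multiple of the restriction of $\Phi_0(9^{\lfloor\alpha/2\rfloor}\tau)$ to $\mathcal C$. Since $\Psi|T_{p^2}=\lambda_p\Psi$, we get
\[
G\equiv3^{\beta(\mathcal C)}\prod_pP_p(\lambda_p)\,\Psi\pmod{3^\kappa}.
\]
This proves \eqref{closed} and the final assertion.

Now suppose that $\alpha=0$. Here we use a pole at a cusp, as in \cite{Radu}. After passing to a subprogression, we may assume that $3\mid A$ and $3\nmid m_0$. We have $F\equiv FX+FY$, and \eqref{theta} gives $\Theta(FX)\equiv-FX$ and $\Theta(FY)\equiv FY$. So the part of $F$ with $m\equiv m_0\pmod3$ is congruent to $H=FX$ or $H=FY$. In the first case $H$ has a pole at the cusp $\xi=0$, and in the second at $\xi=\frac12$. The leading coefficient there is a $3$-adic unit.

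Let $A'$ be the part of $A$ prime to 6, and let $\zeta=e^{2\pi i/A'}$. If $\nu(A,B)>0$, then Lemma \ref{square} gives
\[
\sum_{l\bmod A'}\zeta^{-lm_0}H(\tau+8l/A')\equiv0.
\]
For $l\ne0$, the cusp $\xi+8l/A'$ is $\Gamma_0(2)$-equivalent to $\xi$ and has a larger denominator. So at $\xi$ the term $l=0$ has a pole of strictly higher order than every other term. The sum therefore has a unit leading coefficient at $\xi$. Its level is prime to 3, so this contradicts Theorem \ref{qexp}.
\end{proof}

\section{Appendix: Initial Relations}

Since $y=\sigma^4/y_3$, we have $U_3(\sigma^\delta y^i)=y^{-i}U_3(\sigma^{4i+\delta})$. Also $\sigma^{-1}=w-1$ and $\sigma=y_3(w^2+w+1)$. By \eqref{cubic}, $U_3(w^l)$ equals $(1+1/y)^{l/3}$ if $3\mid l$, and is zero otherwise. The binomial theorem gives six relations:
\begin{align*}
U_3(y^{-2})&=28-27y^2,&U_3(y^{-1})&=-4-3y,&U_3(1)&=1,\\
U_3(\sigma y^{-2})&=-7+21y+27y^2,&U_3(\sigma y^{-1})&=1,&U_3(\sigma)&=y.
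\end{align*}
Together with \eqref{modeq}, they give the initial cases of Lemma \ref{bound}:
\begin{align*}
yS_0(y^{-3})&=21-27y,\\
yS_0(y^{-2})&=-2+9y+27y^2,\\
yS_0(y^{-1})&=1+27y+351y^2+1863y^3+3645y^4+2187y^5,\\
yS_1(y^{-3})&=-5+27y,\\
yS_1(y^{-2})&=1+6y+54y^2+81y^3,\\
yS_1(y^{-1})&=12y+270y^2+2349y^3+8748y^4+13122y^5+6561y^6.
\end{align*}
The recurrence \eqref{Srec} then gives the values used in Lemma \ref{lattice}:
\begin{align*}
S_0(1)&=27+981y+13932y^2+96228y^3+\cdots,&S_1(1)&=7+468y+10098y^2+\cdots,\\
S_0(y)&=10+1152y+\cdots,&S_1(y)&=1+360y+18198y^2+\cdots,\\
S_0(y^2)&=1+651y+\cdots,&S_1(y^2)&=126y+\cdots.
\end{align*}

\end{document}
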